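\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\tF}{\tilde{\mathcal F}}
\DeclareMathOperator{\infdex}{infdex}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
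\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}

\title{The range and the kernel of the infinitesimal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary compact Lie group, we determine which distributions are infinitesimal indices, and when two classes have the same infinitesimal index. On the cotangent bundle of a representation, the infinitesimal index is an isomorphism onto an explicit space of splines. We also prove that the index of transversally elliptic symbols on a representation is injective, and we compute its image when the group is connected.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group with Lie algebra $\fg$. By an \emph{action manifold} we mean an oriented manifold $M$ with an orientation preserving action of $G$ and an invariant real one form $\sigma$. Its equivariant differential is $D\sigma=d\sigma+\mu$, where $\mu:M\to\fg^*$ is the moment map. Put $M^0_G=\mu^{-1}(0)$. The main theorem of De Concini, Procesi and Vergne in \cite{DPV} is that
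$$\langle\infdex_G(\alpha),f\rangle=\lim_{s\to\infty}\int_M\int_{\fg}e^{isD\sigma(x)}\alpha(x)\hat f(x)\,dx$$
defines a map from $H^*_{G,c}(M_G^0)$ to invariant tempered distributions on $\fg^*$, unchanged by deformations of $\sigma$ which keep $M^0_G$ fixed. They also show that this \emph{infinitesimal index} is preserved by the push-forward $j_!$ along an equivariant embedding $j:M\to M'$, possibly open, such that $\mu'\circ j=\mu$. We call such an embedding \emph{admissible}.

This leaves two questions: which distributions occur, and what information is lost? We answer both, with no hypothesis on $G$, on $\sigma$ or on $M^0_G$.

Let $T$ be a maximal torus. A real representation $V$ of $G$ gives a list $X$ of weights, and a space $\tG(X)$ of distributions on $\ft^*$, spanned by the derivatives of the multivariate splines attached to $X$. For a distribution $u$ on $\ft^*$, let $\Orb(u)$ be the superposition, with density $u$, of the Liouville measures of the coadjoint orbits. Let $\cG_G(V)$ be the space of $G$-invariant elements of $\Orb(\tG(X))$. Precise definitions are in Section 1. For $M=T^*V$, the set $M^0_G$ is denoted by $T^*_GV$.

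\begin{thmA}
Let $G$ be any compact Lie group.
\begin{enumerate}
\item For every real representation $V$, the map
$$\infdex_G:H^*_{G,c}(T^*_GV)\to\cG_G(V)$$
is an isomorphism.
\item The infinitesimal indices of all classes on all action manifolds form exactly the space $\bigcup_V\cG_G(V)$. If $M$ embeds equivariantly in $V$, those coming from $M$ lie in $\cG_G(V)$.
\item Two classes, possibly on different action manifolds, have the same infinitesimal index if and only if they are joined by a zigzag of push-forwards along admissible embeddings.
\end{enumerate}
\end{thmA}

The infinitesimal index is modelled on the index of transversally elliptic symbols \cite{At}. Every such index factors through a group $K^0_G(T^*_GV)$, and one may ask for the analogue of Theorem A over $\Z$. Let $\tF(X)$ be the $R(T)$-module generated by the partition functions attached to $X$.

\begin{thmB}
Let $G$ be any compact Lie group and $V$ a real representation.
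\begin{enumerate}
\item $K^1_G(T^*_GV)=0$, and the index is injective on $K^0_G(T^*_GV)$.
\item If $G$ is connected, a series $\sum_\lambda m(\lambda)V_\lambda$ of irreducible representations is the index of an element of $K^0_G(T^*_GV)$ if and only if
$$\sum_\lambda\sum_{w\in W}\sgn(w)\,m(\lambda)\,e^{w(\lambda+\rho)}\in e^\rho\tF(X).$$
The series so obtained are exactly the alternating sums $\sum_w\sgn(w)\,w(e^\rho f)$ with $f\in\tF(X)$.
\end{enumerate}
\end{thmB}

For disconnected groups we do not give a closed description of the image in Theorem B.

\subsection*{Outline of the article}
Section 1 fixes notation and recalls the abelian case. In Section 2 we show that, for connected $G$ and any moment map, $H^*_{G,c}(M^0_G)$ is the anti-invariant part of $H^*_{T,c}(M^0_T)$. Theorem A is deduced in Section 3. In Section 4 we resolve $K^0_G(T^*_GV)$ by a complex indexed by the faces of a hyperplane arrangement. This proves Theorem B for connected groups, and we then obtain its first part up to torsion for all groups. The appendix shows that there is no torsion.

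\bigskip

The closest earlier results concern abelian groups. For a torus, Theorem A(1) is proved in \cite{DPV2}. For abelian groups, the description of $K_G(T^*_GV)$ asked for in \cite{At} is obtained in \cite{DPV1}; see also \cite{Pa}. We use these results. For connected groups, \cite{At} and \cite{DPV} compute indices by passing to the maximal torus, and Vergne \cite{Ve} expresses multiplicities by piecewise polynomial functions. To our knowledge, neither the kernel nor the image had been determined for general nonabelian groups.

Several tools are borrowed. Anti-invariant descriptions of geometric and symplectic quotients are due to Ellingsrud--Str\o mme \cite{ES}, Brion \cite{Br} and Martin \cite{Ma}; see \cite{HL} for $K$-theory. Lemma \ref{half} is a form of the Fourier--Sato transform \cite{KS}, and the proof of Theorem \ref{abel} is a variant of an argument of Baird \cite{Ba}. The use of depth goes back to \cite[Lecture 7]{At}; see \cite{FP} for integer coefficients. The appendix adapts Bouc's method for complexes of $p$-permutation modules \cite{Bo}.

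\section{Basic definitions}

\subsection{Notation}
Let $G_0$ be the identity component of $G$. Let $W$ be its Weyl group, $\Lambda\subset\ft^*$ its weight lattice, $\ft_+$ a closed Weyl chamber, and $\rho$ half the sum of the positive roots. Put $n=\dim T$. A superscript $\sgn$ denotes the anti-invariants of $W$.

Invariant inner products identify $\fg$, and every real representation, with its dual. For a closed subgroup $H$, we have $M^0_H=\mu^{-1}(\fh^\perp)$, and we denote by $\mu_\perp:M^0_H\to\fh^\perp$ the restriction of $\mu$. Its zero set is $M^0_G$. On $T^*V=V\times V$ we have $\langle\mu(v,\xi),x\rangle=\langle\xi,xv\rangle$.

For a locally compact $G$-space $Z$, let $H^*_{G,c}(Z)$ be the reduced Borel cohomology of its one point compactification $Z^+$. We use Alexander--Spanier cohomology with complex coefficients. For a closed invariant subset of a manifold this agrees with the de Rham model of \cite{DPV}, by the five lemma. The groups $K^*_G(Z)$ always have compact supports. We write $h_G$ for either theory.

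Let $\phi:Z\to E$ be an equivariant map to a representation, $b\in h_G(E)$, and $\alpha\in h_G(\phi^{-1}(0))$. By continuity of $h_G$, the class $\alpha$ extends to the preimage of a small closed ball, uniquely after shrinking the ball. Represent $b$ in the interior of this ball, multiply its pull back by the extension of $\alpha$, and extend by zero. We denote the result by
$$b(\phi)\,\alpha\in h_G(Z).$$
This operation commutes with restriction to closed subsets and subgroups.

\subsection{Splines and partition functions}
Write $V=V^T\oplus\bigoplus_{a\in X}\C_a$, where $X$ is a list of nonzero weights, defined up to signs. Suppose that no $a\in X$ vanishes on $x\in\ft$, and let $X_x$ be the list obtained by changing signs so that all weights are positive on $x$. Define
$$\langle T_{X_x},f\rangle=\int_{t_a\geq0}f\Big(\sum_{a\in X_x}t_aa\Big)\,dt,\qquad
P_{X_x}=\prod_{a\in X_x}\sum_{k\geq0}e^{ka}.$$
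The space $\tG(X)$ is the complex span of all derivatives of the $T_{X_x}$. The space $\tF(X)$ is the $R(T)$-module of formal series generated by the $P_{X_x}$. Both are stable under $W$.

\begin{theorem}[De Concini--Procesi--Vergne]\label{torus}\
\begin{enumerate}
\item The map $\infdex_T:H^*_{T,c}(T^*_TV)\to\tG(X)$ is an isomorphism.
\item If $H$ is compact abelian, the index is injective on $K^0_H(T^*_HV)$. For $H=T$, its image is $\tF(X)$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \cite{DPV2} when $V^T=0$ and $X$ spans $\ft^*$. The general case follows from the product property of \cite{DPV}, after splitting off $V^T$ and the subtorus which acts trivially. Part (2) is proved in \cite{DPV1}; see \cite[Theorem 1.1]{Pa} for real representations.

\subsection{Superpositions of orbits}
Let $\varpi$ be the product of the positive coroots, a polynomial on $\ft^*$. For a tempered distribution $u$ on $\ft^*$, define
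$$\langle\Orb(u),f\rangle=\langle u,\varpi\cdot f^\natural|_{\ft^*}\rangle,$$
where $f^\natural$ is the average of $f$ over $G_0$. As in the introduction, $\cG_G(V)=\Orb(\tG(X))^G$.

\begin{lemma}\label{orb}
The map $\Orb$ is an isomorphism from $\tG(X)^{\sgn}$ to $\cG_{G_0}(V)$.
\end{lemma}
\begin{proof}
It is onto because $\Orb(wu)=\sgn(w)\Orb(u)$. Suppose that $u$ is anti-invariant and $\Orb(u)=0$. Every anti-invariant polynomial on $\ft^*$ is $\varpi$ times the restriction of an invariant polynomial on $\fg^*$. Hence $u$ vanishes on $q(\xi)e^{-|\xi|^2}$ for every polynomial $q$. These functions are dense in the Schwartz space.
\end{proof}

\section{Reduction to the maximal torus}

In this section $M$ is any locally compact $G$-space, and $\mu:M\to\fg^*$ is any continuous equivariant map.

\subsection{A family of half spaces}
Put
$$Y_G=\{(m,x)\in M\times\fg:\langle\mu(m),x\rangle\geq0\},$$
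so that $Y_T=Y_G\cap(M\times\ft)$. For a representation $V$, put
$$I_G=\{(v,x)\in V\times\fg:xv=0\}.$$

\begin{lemma}\label{half}
Restriction from $Y_G$ to $M^0_G\times\fg$ is an isomorphism in $h_G$. If $M=T^*V$, so is restriction from $Y_G$ to $I_G\times V$. Both statements remain true after taking the product with a locally compact $G$-space.
\end{lemma}
\begin{proof}
The complement of $M^0_G\times\fg$ is a bundle of closed half spaces over the set $\mu\neq0$. It is equivariantly of the form $Z\times[0,\infty)$, so its groups $h_G$ vanish. For $I_G\times V$, the complement is the set where $xv\neq0$ and $\langle\xi,xv\rangle\geq0$, and the same argument applies.
\end{proof}

For the rest of this section $G$ is connected. In $K$-theory, we also assume that the adjoint representation lifts to the spin group. Then $\fg$ has a Thom class, whose restriction to $T$ is a product $b_\fg=b_\ft\times b_\perp$ according to $\fg=\ft\oplus\ft^\perp$. Lemma \ref{half} and the Thom isomorphism give, with shifts of degree,
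\begin{equation}\label{FS}
h_G(M^0_G)\cong h_G(Y_G),\qquad h_T(M^0_T)\cong h_T(Y_T).
\end{equation}
Define
$$r:h_G(M^0_G)\to h_T(M^0_T),\qquad r(\alpha)=b_\perp(\mu_\perp)\,\alpha.$$

\begin{proposition}\label{res}
Under \eqref{FS}, the map $r$ becomes the restriction $h_G(Y_G)\to h_T(Y_T)$, and $h_T(M^0_T)^{\sgn}$ corresponds to $h_T(Y_T)^W$.
\end{proposition}
\begin{proof}
Define $\phi:Y_G\to\fg$ by $\phi(m,x)=x+\mu(m)$. On $Y_G$ we have $|\phi|^2\geq|x|^2+|\mu|^2$, so $\phi^{-1}(0)=M^0_G\times\{0\}$. Consider $b_\fg(\phi)\alpha\in h_G(Y_G)$. Its restriction to $M^0_G\times\fg$ is $b_\fg\times\alpha$, so it corresponds to $\alpha$ under \eqref{FS}. On $M^0_T\times\ft$, the components of $\phi$ are $x\in\ft$ and $\mu_\perp\in\ft^\perp$. The restriction of our class to this set is therefore $b_\ft\times r(\alpha)$. The last assertion holds because $w\,b_\ft=\sgn(w)b_\ft$.
\end{proof}

\subsection{Anti-invariant classes}

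\begin{theorem}\label{abel}
For connected $G$, the map
$$r:H^k_{G,c}(M^0_G)\to H^{k+\dim G/T}_{T,c}(M^0_T)^{\sgn}$$
is an isomorphism.
\end{theorem}
\begin{proof}
We must show that $H^*_{G,c}(Y_G)\to H^*_{T,c}(Y_T)^W$ is bijective. Let $\pi:Y_G\to\fg$ be the projection. Let $F$ be an open face of $\ft_+$. Its centralizer $G_F$ is connected; call its Weyl group $W_F$. Then $\pi^{-1}(GF)=G\times_{G_F}\pi^{-1}(F)$, and $\pi^{-1}(WF)$ is a disjoint union of translates of $\pi^{-1}(F)$ indexed by $W/W_F$. Hence restriction gives
$$H^*_{G,c}(\pi^{-1}(GF))=H^*_{T,c}(\pi^{-1}(F))^{W_F}=H^*_{T,c}(\pi^{-1}(WF))^W.$$
Filter $Y_G$ and $Y_T$ by the dimension of $F$. Since taking $W$-invariants is exact, the five lemma concludes the proof.
\end{proof}

\section{The range and the kernel}

\subsection{Representations}
Let $G$ be connected and let $M$ be an action manifold. We use the formula of \cite[Subsection ``Maximal tori'']{DPV}. It states that, for an invariant test function $f$ on $\fg^*$,
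$$\langle\infdex_G(\alpha),f\rangle=c\,\langle\infdex_T(\Pf\cdot r(\alpha)),p_*f\rangle.$$
Here $\Pf\in S(\ft^*)$ is the product of the positive roots, $p_*$ is integration along the fibres of $\fg^*\to\ft^*$, and $c\neq0$ depends only on $G$ and on normalizations.

Multiplying a class by $\Pf$ amounts to applying $\Pf(-i\partial)$ to the test function. By Harish-Chandra's formula for the Fourier transform of an invariant function \cite{HC}, the function $\Pf(\partial)p_*f$ is a fixed nonzero multiple of $\varpi f|_{\ft^*}$. Thus, for a constant $c'\neq0$,
\begin{equation}\label{rad}
\infdex_G(\alpha)=c'\,\Orb\big(\infdex_T(r(\alpha))\big).
\end{equation}

\begin{proof}[Proof of Theorem A(1)]
The map $\infdex_T$ commutes with $W$, since the normalizer of $T$ preserves $\sigma$ and the orientation. So, for connected $G$, formula \eqref{rad} expresses $\infdex_G/c'$ as the composite
$$H^*_{G,c}(T^*_GV)\xrightarrow{\ r\ }H^*_{T,c}(T^*_TV)^{\sgn}\xrightarrow{\infdex_T}\tG(X)^{\sgn}\xrightarrow{\Orb}\cG_G(V).$$
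These maps are isomorphisms by Theorems \ref{abel} and \ref{torus} and Lemma \ref{orb}. In general, $\infdex_{G_0}$ commutes with $G/G_0$, and $\infdex_G$ is its restriction to the invariants of this finite group.
\end{proof}

\subsection{Arbitrary action manifolds}

\begin{lemma}\label{embed}
An equivariant embedding $e:M\to V$ of an action manifold lifts to an admissible embedding $j:M\to T^*V$.
\end{lemma}
\begin{proof}
Let $j(m)$ be the covector at $e(m)$ which equals $\sigma_m$ on $T_mM$ and vanishes on its orthogonal complement. The map $j$ is an equivariant embedding, and it pulls the canonical one form back to $\sigma$. Hence it preserves the moment map.
\end{proof}

\begin{proof}[Proof of Theorem A(2) and A(3)]
If $M$ embeds in $V$, then $\infdex_G(\alpha)=\infdex_G(j_!\alpha)$ lies in $\cG_G(V)$. In general, $\alpha$ is represented by a form with compact support. It is therefore the push-forward of a class $\alpha'$ on a relatively compact invariant open set, and such a set embeds in a representation by the Mostow--Palais theorem. Together with part (1), this proves (2).

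Let $\alpha_1,\alpha_2$ have the same infinitesimal index, and choose $\alpha_1',\alpha_2'$ as above. We may embed both open sets in the same $V$. The classes $j_{1!}\alpha_1'$ and $j_{2!}\alpha_2'$ in $H^*_{G,c}(T^*_GV)$ have the same infinitesimal index, so they are equal by part (1). This is the required zigzag. The converse is the invariance under $j_!$.
\end{proof}

In particular, every invariant of classes which is preserved by admissible embeddings is a function of the infinitesimal index.

\begin{example}\label{so3}
Let $G=SO(3)$ and $V=\R^3$. The list $X$ consists of one root. The space $\tG(X)^{\sgn}$ is spanned by the sign function and the odd derivatives of $\delta_0$. Hence $H^*_{G,c}(T^*_GV)$ is identified with the space of distributions on $\R^3$ with basis
$$|\xi|^{-1},\quad\delta_0,\quad\Delta\delta_0,\quad\Delta^2\delta_0,\quad\ldots$$
It is the free module over $\C[\Delta]$ generated by the Newton potential.
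\end{example}

\section{The index of transversally elliptic symbols}

\subsection{Passing to a subgroup}
Let $H\subset G$ be a closed subgroup. A class $\beta\in K^0_H(\fh^\perp)=K^0_G(T^*(G/H))$ is an elliptic symbol on $G/H$. For $\alpha\in K^0_G(T^*_GV)$, put
$$r_\beta(\alpha)=\beta(\mu_\perp)\,\alpha\in K^0_H(T^*_HV).$$
We denote by $[\theta]^H$ the multiplicity of the trivial representation in $\theta$. The following argument is that of \cite[Lecture 4]{At}.

\begin{lemma}\label{index}
We have $[\ind_H(r_\beta\alpha)]^H=[\ind_G(\beta)\cdot\ind_G(\alpha)]^G$.
\end{lemma}
\begin{proof}
The external product of $\beta$ and $\alpha$ is transversally elliptic on $G/H\times V=G\times_HV$. By multiplicativity, its index is $\ind_G(\beta)\ind_G(\alpha)$. We fix the sign of the identification $T^*_{eH}(G/H)=\fh^\perp$ so that the fibre of $T^*_G(G/H\times V)$ over $eH$ is the graph of $\mu_\perp:T^*_HV\to\fh^\perp$. The product restricts to $r_\beta\alpha$ on this fibre. By the induction theorem \cite[Theorem 4.1]{At}, its index is induced from $\ind_H(r_\beta\alpha)$. Now apply Frobenius reciprocity.
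\end{proof}

\subsection{Two lemmas on complexes}
The \emph{faces} of an arrangement of linear hyperplanes are the relatively open cones which it cuts out. A \emph{coefficient system} consists of modules $\cL_F$ and transitive maps $\cL_F\to\cL_{F'}$ for $F\subset\overline{F'}$. Its \emph{cochain complex} is $\bigoplus_F\cL_F$, graded by $\dim F$. The differential is given by these maps and the incidence numbers $[F:F']$.

Given a subspace $\fs$, we call \emph{coarse faces} the faces of the subarrangement of hyperplanes containing $\fs$. They have dimension at least $\dim\fs$. For a coarse face $\Phi$, let $C^*(\Phi)$ be the integral cochain complex of the faces contained in $\Phi$. It computes $H^*_c(\Phi)$, so it is homotopy equivalent to $\Z$ placed in degree $\dim\Phi$.

\begin{lemma}\label{coarse}
Suppose that $\cL_F\to\cL_{F'}$ is bijective whenever $F$ and $F'$ lie in the same coarse face. Then the cochain complex has a filtration, split in each degree, whose quotients are sums of complexes $C^*(\Phi)\otimes\cL_\Phi$. It has no cohomology in degrees less than $\dim\fs$.
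\end{lemma}
\begin{proof}
Filter by $\dim\Phi$. The system is locally constant on the convex set $\Phi$, hence constant.
\end{proof}

\begin{lemma}\label{depth}
Let $E$ be a bounded complex of finitely generated modules over a commutative ring $A$.
\begin{enumerate}
\item Let $A$ be a regular domain of dimension $n$, of finite type over a field. Suppose that the $E^i$ are projective and vanish for $i>n$. If $H^i(E\otimes\kappa(\fp))=0$ for all primes $\fp$ and all $i<\dim A/\fp$, then $H^i(E)=0$ for $i<n$.
\item Let $A$ be of finite type over $\Z$, and let the $E^i$ be torsion free abelian groups. If $E/pE$ has cohomology only in degree $i_0$ for every prime number $p$, then so does $E$, and $H^{i_0}(E)$ is torsion free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, take $\fp$ minimal in the support of $\bigoplus_{i<n}H^i(E)$. The complex $E_\fp$ is homotopy equivalent to a minimal complex of free modules, which lies in degrees from $\dim A/\fp$ to $n$. Its length is at most the depth of $A_\fp$, and its cohomology below degree $n$ has finite length. This cohomology vanishes by the acyclicity lemma of Peskine and Szpiro \cite{PS}, a contradiction.

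(2) By universal coefficients, $H^{i_0}(E)$ has no $p$-torsion, and $H^i(E)=pH^i(E)$ for $i\neq i_0$. Every maximal ideal of $A$ contains a prime number, so Nakayama's lemma gives $H^i(E)=0$.
\end{proof}

\subsection{The complex of faces}\label{faces}
Take an arrangement in $\ft$ containing the kernels of the weights in $X$. For a face $F$, let $G_F$ be its centralizer in $G$, and let $V^F$ be the kernel in $V$ of any $x\in F$. The space
$$V^F\times V=(V^F\otimes\C)\oplus(V^F)^\perp$$
is a complex representation of $G_F$, if we give the last summand the complex structure whose weights are positive on $F$. Let $b_F$ be its Thom class. For $F\subset\overline{F'}$, the restriction of $b_F$ to $V^{F'}\times V$ is $\eta_{F,F'}\,b_{F'}$, where
\begin{equation}\label{eta}
\eta_{F,F'}=\pm(\text{a one dimensional character})\cdot\lambda_{-1}(V^F/V^{F'})\in R(G_{F'}).
\end{equation}
Here $V^F/V^{F'}$ has the complex structure whose weights are positive on $F'$.

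For the rest of this subsection, $G$ is the product of a simply connected group and a torus, and the arrangement is given by $X$ and the roots. Put $A=R(G)$ and $R=R(T)$.

Filter $I_T\times V$ by the dimension of the face containing $x$. The strata are the spaces $V^F\times V\times F$. In the resulting spectral sequence for $K_T^*$, the odd rows vanish. The even rows of $E_1$ are the cochain complex $C$ of the system
$$\cL_F=K^0_T(V^F\times V)=R\,b_F.$$
The group $W$ acts on $C$.

Filter $I_G\times V$ in the same way. The strata are $G\times_{G_F}(V^F\times V\times F)$, with $F\subset\ft_+$. They contribute $R(G_F)b_F=\cL_F^{W_F}$, where $W_F$ is the stabilizer of $F$. So restriction identifies the even rows of this second $E_1$ term with $C^W$, and its odd rows vanish.

\begin{proposition}\label{acyclic}
Each of the complexes $C^W$, $C$ and $C/C^W$ has cohomology only in degree $n$, and this cohomology is torsion free.
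\end{proposition}
\begin{proof}
The ring $R$ is free of finite rank over $A$ \cite{St}. Holomorphic induction splits the inclusion of $R(G_F)$-modules $R(G_F)\subset R$. So the three complexes consist of finitely generated projective $A$-modules, and $C^W\to C$ is split in each degree. The rings $A/pA$ are regular domains of dimension $n$. By Lemma \ref{depth}, it suffices to fix a prime $\fp$ of $A$ containing a prime number, and to show that the three fibres at $\fp$ have no cohomology in degrees less than $\dim A/\fp$.

Let $B$ be the strict henselization of $A_\fp$, with residue field $\kappa$. Then $R\otimes_AB$ is a product of local rings $R_t$. By flatness its ring of invariants is $B$, so $W$ permutes the factors transitively. Accordingly $C\otimes_AB=\bigoplus_tC_t$. Projection identifies $C^W\otimes_AB$ with $C_t^{W_t}$, where $W_t$ is the stabilizer of $t$.

Fix $t$. Let $\Lambda_t$ be the group of weights $\lambda$ such that $e^\lambda=1$ in the residue field of $R_t$. Let $\fs\subset\ft$ be its annihilator. Then $s=\dim\fs$ is independent of $t$. It is at least $\dim A/\fp$, since $A/\fp$ embeds in a quotient of $\mathbb F_p[\Lambda/\Lambda_t]$. If $a\in X$ does not vanish on $\fs$, then $1-e^a$ is a unit of $R_t$. By \eqref{eta}, Lemma \ref{coarse} applies to $C_t$.

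The residue field of $R_t$ is purely inseparable over $\kappa$, so $W_t$ acts trivially on it. Hence $w\lambda-\lambda\in\Lambda_t$ for $w\in W_t$, and $W_t$ fixes $\fs$ pointwise. It is thus contained in the group generated by the reflections whose mirrors contain $\fs$. These mirrors belong to the coarse arrangement, so an element of $W_t$ which stabilizes a coarse face fixes it pointwise.

It follows that $C_t$, $C_t^{W_t}$ and $C_t/C_t^{W_t}$ all have filtrations, split in each degree, whose quotients are sums of complexes $C^*(\Phi)\otimes(\text{a $B$-module})$. After tensoring with $\kappa$, none of them has cohomology below degree $s$. This settles the cases of $C$ and $C^W$.

The map $C^W\otimes\kappa\to\bigoplus_tC_t\otimes\kappa$ is injective. Its components differ by isomorphisms given by elements of $W$, so each of them is injective. We obtain an exact sequence
$$0\to C^W\otimes\kappa\to C_t\otimes\kappa\to(C_t/C_t^{W_t})\otimes\kappa\to0.$$
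The last complex has no cohomology in degree $s-1$. Hence $H^s(C^W\otimes\kappa)\to H^s(C\otimes\kappa)$ is injective. The long exact sequence now gives $H^i((C/C^W)\otimes\kappa)=0$ for $i<s$.
\end{proof}

\subsection{Connected groups}

\begin{proof}[Proof of Theorem B for connected $G$]
Pass to a finite cover of $G$ which is the product of a simply connected group and a torus. For the cover, the $K$-groups, the indices and the module $\tF(X)$ decompose compatibly according to the characters of the kernel. The statement for $G$ is the component of the trivial character. We may therefore assume that $G$ is as in Subsection \ref{faces}.

By Proposition \ref{acyclic} both spectral sequences degenerate. Since $\dim\fg\equiv n\pmod2$, Lemma \ref{half} and Proposition \ref{res} show that $K^1_G(T^*_GV)=0$, and identify $r$ on $K^0$ with the first map of the exact sequence
$$0\to H^n(C^W)\to H^n(C)\to H^n(C/C^W)\to0.$$
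If $z\in H^n(C)$ is invariant, then $|W|z$ comes from $H^n(C^W)$. As the last group is torsion free, so does $z$. With Theorem \ref{torus}, we obtain isomorphisms
$$K^0_G(T^*_GV)\xrightarrow{\ r\ }K^0_T(T^*_TV)^{\sgn}\xrightarrow{\ind_T}\tF(X)^{\sgn}.$$

Let $\ind_G(\alpha)=\sum m(\lambda)V_\lambda$. Apply Lemma \ref{index} to $\beta=e^{-\lambda-\rho}b_\perp$. This is the symbol of a twisted Dirac operator on $G/T$, with index $\pm V_\lambda^*$, the sign being independent of $\lambda$. So the coefficient of $e^{\lambda+\rho}$ in $\ind_T(r\alpha)$ is $\pm m(\lambda)$. By anti-invariance,
$$\ind_T(r\alpha)=\pm\sum_{\lambda,w}\sgn(w)\,m(\lambda)\,e^{w(\lambda+\rho)}.$$
Here $\rho\in\Lambda$, so this proves injectivity and the description of the image. Finally, $W$ permutes the faces of dimension $n$ freely. Every element of $(C^n)^W$ is therefore of the form $\sum_wwz$, which gives the last assertion.
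\end{proof}

In Example \ref{so3}, we find that $K^0_G(T^*_GV)$ is the group of eventually constant sequences of integers $m(0),m(1),\ldots$

\subsection{Disconnected groups}
The one point compactifications of the semialgebraic $G$-sets used below are finite $G$-CW complexes \cite{PSu}. For such a space $Z$, we use the following form of the localization and completion theorems \cite[Theorem 3.9]{FHT}. A maximal ideal of $R(G)\otimes\C$ is given by a normal element $g\in G_\C$. Let $G(g)\subset G$ be the compact abelian group whose complexification is the algebraic group generated by $g$. Let $L$ be its centralizer in $G$, and $Z^g$ its fixed set. Then a natural multiplicative Chern character $\ch_g$ identifies the completion of $K^*_G(Z)\otimes\C$ at $g$ with $\prod_kH^k_{L,c}(Z^g)$.

\begin{proposition}\label{rational}
For any compact $G$, the group $K^1_G(T^*_GV)$ and the kernel of the index on $K^0_G(T^*_GV)$ are torsion groups.
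\end{proposition}
\begin{proof}
The module $K^*_G(T^*_GV)\otimes\C$ is finitely generated, so the maps $\ch_g$ are jointly injective on it. We have $(T^*_GV)^g=T^*_LV^g$. A class of odd degree on a manifold of even dimension has infinitesimal index zero. By Theorem A(1), the odd part of $H^*_{L,c}(T^*_LV^g)$ therefore vanishes. This proves the first assertion.

Suppose that $\ind_G(\alpha)=0$, and fix $g$. Let $S$ be a maximal torus of $L$, and put $H=G(g)S$. This is a compact abelian group with identity component $S$. Let $\beta\in K^0_H(\fh^\perp)$. Applying Lemma \ref{index} to the products of $\beta$ with all characters of $H$, we get $\ind_H(r_\beta\alpha)=0$. Hence $r_\beta\alpha=0$ by Theorem \ref{torus}.

The space $(\fh^\perp)^g$ is the sum of the root planes of $L_0$. So the completion of $K^0_H(\fh^\perp)\otimes\C$ at $g$ is free of rank one over a ring of power series, generated by the Thom class $b_\perp$ for the pair $(L_0,S)$. We may thus choose $\beta$ with $\ch_g\beta=u\,b_\perp$, where $u$ is an invertible power series. Then
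$$0=\ch_g(r_\beta\alpha)=u\cdot r(\ch_g\alpha).$$
Theorem \ref{abel} for $L_0$ gives $\ch_g\alpha=0$.
\end{proof}

Theorem B(1) follows from this proposition and Theorem \ref{notorsion} below.

\appendix
\section{Absence of torsion}

\begin{theorem}\label{notorsion}
For every compact Lie group $G$ and every real representation $V$, the group $K^*_G(T^*_GV)$ is torsion free.
\end{theorem}

\subsection{Reduction to the normalizer}
By the Thom isomorphism for $\fg\otimes\C$ and Lemma \ref{half}, our group is $K^*_G(I_G\times V\times\fg)$. Let $N$ be the normalizer of $T$ in $G$. The next lemma is a form of the Becker--Gottlieb transfer.

\begin{lemma}
For an equivariant map $\pi:Z\to\fg$, the restriction $K^*_G(Z)\to K^*_N(\pi^{-1}(\ft))$ is injective.
\end{lemma}
\begin{proof}
Let $\beta$ be the Bott class of $\ft^\perp\otimes\C$, and let $\pi_\perp$ be the component of $\pi$ in $\ft^\perp$. The map $\phi(y,z)=y+i\pi_\perp(z)$ on $\ft^\perp\times Z$ has zero set $\pi^{-1}(\ft)$. For $\gamma\in K^*_N(\pi^{-1}(\ft))$, form
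$$\beta(\phi)\gamma\in K^*_N(\ft^\perp\times Z)=K^*_G(T^*(G/N)\times Z),$$
and take its index along $G/N$. Suppose that $\gamma$ is the restriction of $\alpha$. Deforming $\pi_\perp$ to $0$, we see that the result is, up to sign, $\alpha$ times the index of the de Rham complex of $G/N$. This index is $1$, because $G/N=G_0/(N\cap G_0)$ has the rational cohomology of a point.
\end{proof}

It is thus enough to treat $K^*_N(I_T\times V\times\ft\times\ft^\perp)$. Let $\R_\chi$ be the determinant of $\ft^\perp$. Replace $N$ by a double cover on which $\ft^\perp\oplus\R_\chi$ is spin; the original group is a direct summand of the new one. By the Thom isomorphisms for $\ft^\perp\oplus\R_\chi$ and $\R_\chi\otimes\C$, we may replace $\ft^\perp$ by $\R_\chi$, up to a shift of degree.

From now on we therefore assume that $G_0=T$, and we put $\Gamma=G/T$. We must show that
\begin{equation}\label{goal}
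K^*_G(I_T\times V\times\R_\chi\times\ft)
\end{equation}
is torsion free, for any character $\chi:\Gamma\to\{\pm1\}$.

\subsection{A double complex}
Choose a $\Gamma$-stable arrangement in $\ft$ which contains the kernels of the weights in $X$, and such that every fixed space $\ft^\gamma$ is a union of faces. The stabilizer of a face then fixes it pointwise. Orient the faces equivariantly.

By the Thom isomorphism for $\ft\otimes\C$, the group \eqref{goal} is the $K$-theory of the $G$-spectrum $(I_T\times V\times\R_\chi)^+\wedge S^{-\ft}$; see \cite{LMS} for this language. Filter the first factor by faces, as in Subsection \ref{faces}. Give $S^{-\ft}$ the cell structure dual to the decomposition of $S^{\ft}$ into faces. Using the Thom classes $b_F$, we obtain a spectral sequence converging to \eqref{goal}, with
$$E_1^i=K^*_G(D^i\times\R_\chi),\qquad D^i=\{(F_1,F_2):\dim F_1-\dim F_2=i\}.$$
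The differential is restriction followed by multiplication by $\eta$ in the variable $F_1$, and induction in the variable $F_2$.

To express this, we let an equivariant bundle $E$ on a product $S\times S'$ of finite $\Gamma$-sets act by convolution, $(E*\xi)_{s'}=\bigoplus_sE_{s,s'}\otimes\xi_s$. The differential is convolution with a class $d\in K_G(D^i\times D^{i+1})$, whose nonzero fibres are
\begin{align*}
[F_1:F_1']\,\eta_{F_1,F_1'}&\quad\text{at }((F_1,F_2),(F_1',F_2)),\\
(-1)^{\dim F_1}[F_2':F_2]&\quad\text{at }((F_1,F_2),(F_1,F_2')).
\end{align*}
Transitivity of the $\eta_{F,F'}$ gives $d*d=0$.

The groups $E_1^i$ are finitely generated over $R(G)$. They are also torsion free. Indeed, they are sums of representation rings, and of kernels and cokernels of restrictions to subgroups of index two; these cokernels are free by Clifford theory. By Lemma \ref{depth}(2), the theorem will follow from the next statement.

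\begin{proposition}\label{modp}
For every prime $p$, the complex $E_1/pE_1$ has cohomology only in degree $0$.
\end{proposition}

Let $\cO$ be the ring of integers of a finite extension of $\mathbb Q_p$ with sufficiently many roots of unity, and let $k$ be its residue field. We may work with $E_1\otimes k$.

For $g\in\Gamma$ of order prime to $p$, let $P$ be a Sylow $p$-subgroup of its centralizer, and put $\Gamma_g=\langle g\rangle\times P$. The characteristic function of $gP$ is an idempotent $\epsilon_g\in R(\Gamma_g)\otimes\cO$. The induced function $\operatorname{Ind}\epsilon_g$ takes a value prime to $p$ at $g$, and vanishes on the other $p$-regular classes. The sum of these functions over the $p$-regular classes is therefore a unit of $R(\Gamma)\otimes k$. By the projection formula, $E_1\otimes k$ is a retract of the sum of the $\epsilon_g$-parts of the corresponding complexes for the groups $\Gamma_g$.

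So we may assume that $\Gamma=\langle g\rangle\times P$, and consider only $\epsilon(E_1\otimes k)$, where $\epsilon=\epsilon_g$. Choose a finite subgroup of $G$ mapping onto $\Gamma$, minimal with this property. The kernel of the map lies in its Frattini subgroup, so it is nilpotent. It therefore contains a lift $\tilde g$ of $g$ and a $p$-group $\tilde P$ which maps onto $P$ and commutes with $\tilde g$.

\subsection{Weighted orbits}
A \emph{weighted orbit} is a transitive $\Gamma$-set $S$ with an equivariant map $\nu:S\to\Lambda$. Given two of them, consider the Grothendieck group of $G$-bundles $E$ on $S\times S'$ such that $T$ acts on $E_{s,s'}$ with weight $\nu'(s')-\nu(s)$. Tensor it with $k$, and define $\operatorname{Hom}(S,S')$ to be the $\epsilon$-part. Composition is convolution. Let $\cP$ be the category of direct sums, possibly infinite, of weighted orbits.

An orbit not fixed by $g$ is zero in $\cP$, since $\epsilon$ vanishes on its stabilizers. We discard these orbits. The others have stabilizers of the form $H=\langle g\rangle\times Q$, with $Q\subset P$. We write $G_H$ for the preimage of $H$ in $G$.

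Decomposing $d$ into weight spaces makes the sets $D^i\times\Lambda$ into a complex $\mathbf D$ in $\cP$. The complex $\epsilon(E_1\otimes k)$ is obtained from $\mathbf D$ by an additive functor. This functor sends $(S,\nu)$ to the part of $\epsilon(K^*_G(S\times\R_\chi)\otimes k)$ on which $T$ acts with weight $\nu$. So it suffices to prove that $\mathbf D$ is homotopy equivalent to a complex concentrated in degree $0$.

For $Q\subset P$ and $H=\langle g\rangle\times Q$, define $\Br_Q(S)=k[S^H]$. To a morphism $E$ associate the matrix $(\tr(\tilde g\,|\,E_{s,s'}))$, reduced to $k$. This is a functor to representations of $N_P(Q)/Q$. Indeed, the trace on a convolution is a sum over intermediate points fixed by $g$, and the nontrivial orbits of $Q$ contribute multiples of $p$.

Let $\Nm_Q(S)\subset\Br_Q(S)$ be the image of the sum of all elements of $N_P(Q)/Q$. A proper subgroup of a $p$-group is properly contained in its normalizer. Hence, for an orbit $S$, the space $\Nm_Q(S)$ is a line if $H$ is a stabilizer of $S$, and is zero otherwise.

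\begin{lemma}\label{KS}
There are finitely many isomorphism classes of weighted orbits, and their endomorphism algebras are finite dimensional and local. If $\phi:S\to S'$ is a morphism of weighted orbits and $\Nm_Q(\phi)\neq0$ for some $Q$, then $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
A character of $G_H$ of weight $\nu'-\nu$ gives an isomorphism between the orbits with stabilizer $H$ and weights $\nu,\nu'$. For $\lambda\in\Lambda^H$, the determinant of $\operatorname{Ind}_T^{G_H}e^\lambda$ has weight $|H|\lambda$. This gives finiteness. The spaces of morphisms are finite dimensional because $G_H$ has finitely many irreducible representations on which $T$ acts by a given character.

The module $\Br_1(S)=k[P/Q]$ has a local endomorphism algebra. To see that $\End(S)$ is local, it is enough to check that every $\phi\in\End(S)$ killed by $\Br_1$ is nilpotent. Lift $\phi$ to the algebra $\mathcal E$ defined like $\End(S)$, but over $\cO$. For $u\in\tilde P$, the traces of $\tilde gu$ on the fibres over $S^u\times S^u$ give a homomorphism from $\mathcal E$ to a matrix algebra over $\cO$. These homomorphisms are jointly injective, since $\epsilon$ is supported on $gP$. The traces of $\tilde gu$ and of $\tilde g$ have the same image in $k$. So all the matrices attached to the lift of $\phi$ vanish in $k$, and its powers tend to $0$ in the finite free $\cO$-module $\mathcal E$. Thus $\phi$ is nilpotent.

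Suppose that $\Nm_Q(\phi)\neq0$. Then there are points $s,s'$ with stabilizer $H$, and an irreducible representation of $G_H$ of weight $\nu'(s')-\nu(s)$, on which the trace of $\tilde g$ is nonzero in $k$. Both $T$ and $\tilde g$ act on it by scalars. It is therefore irreducible under a $p$-group and has dimension prime to $p$, so it is a character. Hence $S\cong S'$, and we may assume $S=S'$. Then $\Nm_Q:\End(S)\to k$ is the residue map of a local algebra, and $\phi$ is invertible.
\end{proof}

\begin{lemma}\label{brauer}
For every $Q$, the complex $\Br_Q(\mathbf D)$ has cohomology only in degree $0$.
\end{lemma}
\begin{proof}
The faces fixed by $H$ are those contained in $\ft^H$. Put $n'=\dim\ft^H$. The formula
$$\overline E=\sum_{\lambda\in\Lambda^H}\tr(\tilde g\,|\,E_\lambda)\,e^\lambda$$
defines a ring homomorphism $R(G_H)\to k[\Lambda^H]$, by the same counting of orbits as above. The complex $\Br_Q(\mathbf D)$ is the tensor product of two complexes. One is the cochain complex $C'$ of the system on $\ft^H$ with modules $k[\Lambda^H]$ and maps $\overline{\eta_{F,F'}}$. The other is the reduced cellular chain complex of the sphere $(\ft^H)^+$, which has homology only in degree $n'$. It remains to show that $C'$ has cohomology only in degree $n'$.

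Split $V^F/V^{F'}$ into representations $U_\ell$ of $G_H$, according to the hyperplane $\ell\subset\ft^H$ on which the weights vanish. These hyperplanes contain $F$ but not $F'$. Let $a_\ell\in\Lambda^H$ be the primitive weight vanishing on $\ell$ and positive on $F'$. Then $\overline{\lambda_{-1}(U_\ell)}$ is a polynomial in $e^{a_\ell}$ with constant term $1$. By \eqref{eta}, the element $\overline{\eta_{F,F'}}$ is a unit times the product of these polynomials.

Let $\fp$ be a prime of $k[\Lambda^H]$. Let $\fs\subset\ft^H$ be the annihilator of the weights $\lambda$ such that $e^\lambda$ is algebraic over $k$ in $\kappa(\fp)$. Then $\dim\fs\geq\dim k[\Lambda^H]/\fp$. If $\ell$ does not contain $\fs$, then $e^{a_\ell}$ is transcendental in $\kappa(\fp)$, so the corresponding polynomial is invertible there. Thus Lemma \ref{coarse} applies to $C'\otimes\kappa(\fp)$, and Lemma \ref{depth}(1) concludes the proof.
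\end{proof}

\begin{proof}[Proof of Proposition \ref{modp}]
By Lemma \ref{KS}, the category $\cP$ is equivalent to the category of projective modules over a finite dimensional algebra. So $\mathbf D$ is homotopy equivalent to a bounded minimal complex $\mathbf D'$, in which no component of the differential between two orbits is an isomorphism. By the same lemma, every functor $\Nm_Q$ kills the differential of $\mathbf D'$.

Suppose that the lowest nonzero term of $\mathbf D'$ has degree $i<0$. By Lemma \ref{brauer}, each $\Br_Q(d^i)$ is injective, hence so is $\Nm_Q(d^i)$. Therefore $\Nm_Q$ vanishes on this term for all $Q$, a contradiction. Suppose that the highest nonzero term has degree $i>0$. Then each $\Br_Q(d^{i-1})$ is surjective and commutes with $N_P(Q)/Q$. So $\Nm_Q(d^{i-1})$ is surjective, and we reach the same contradiction. Thus $\mathbf D'$ is concentrated in degree $0$.
\end{proof}

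The spectral sequence therefore degenerates, and \eqref{goal} is the torsion free group $H^0(E_1)$. This proves Theorem \ref{notorsion}, and completes the proof of Theorem B.

\end{document}
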